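\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ru}{R_{\mathrm{u}}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
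\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\tr}{{}^{t}\!}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\bij}{\mathrm{bij}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Mori dream strata in the stack of $G$-zips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koskivirta proved that the stack of $G$-zips is a Mori dream space. We extend his theorem to the normalization of every closed zip stratum, and we study the larger ring of vector-valued automorphic forms on such a stratum. We prove that this ring is finitely generated for the closed Bruhat strata of any reductive group, for the $p$-rank strata in the Siegel case of any genus, and for all strata in split signature $(n-1,1)$ and in low rank. Normalization cannot be omitted: on the closed supersingular stratum in genus two, the ring is not noetherian.
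\end{abstract}

\section{Introduction}

This paper is concerned with finiteness properties of mod $p$ automorphic forms on Ekedahl--Oort strata. Let $G$ be a connected reductive $\FF_p$-group and $\mu$ a cocharacter of $G$ over $k=\overline{\FF}_p$. Pink--Wedhorn--Ziegler (\cite{PWZ}) associate to these data a stack $\GZip^\mu$, which is a finite union of locally closed points $\Xcal_w$, the zip strata. The special fiber of a Hodge-type Shimura variety with good reduction maps smoothly to such a stack (\cite{Zhang}), and its Ekedahl--Oort strata are the preimages of the $\Xcal_w$. The closure $\overline{\Xcal}_w$ is often not normal (\cite{KLR,KL}). We write $\Ycal_w$ for its normalization.

Let $P$ be the parabolic subgroup defined by $\mu$, with Levi subgroup $L$, and let $T\subset B\subset P$ be a Borel pair. Each $\lambda\in X^*(T)$ defines an automorphic vector bundle $\Vcal_I(\lambda)$, modeled on $\ind_B^P(\lambda)$. For a stack $\Ycal$ over $\GZip^\mu$, consider the ring of automorphic forms
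\[
R(\Ycal)=\bigoplus_{\lambda\in X^*(T)}H^0(\Ycal,\Vcal_I(\lambda)).
\]
It is a ring of sections of line bundles on the flag space $\Flag(\Ycal)$, which is a $P/B$-bundle over $\Ycal$. In particular, it is finitely generated if $\Flag(\Ycal)$ is a Mori dream space (Definition \ref{def-mds}).

The main theorem of Koskivirta's article \cite{Kos24} states that $\GZip^\mu$ is a Mori dream space, in the sense that the part of $R(\GZip^\mu)$ with weights in $X^*(L)$ is finitely generated. He conjectured the same for the whole ring (\cite[Conjecture 5.1.4]{Kos19}), and proved this for $\Sp_4$, for the forms of $\GL_3$, and for $P\in\{B,G\}$ (\cite{Kos19,Kos24}). All these statements concern the closure of the open stratum. We study the same questions for the other strata.

Define the \emph{defect} $\delta(w)$ as the codimension of $\Xcal_w$ in the Bruhat stratum containing it. We will see that $\delta(w)$ is also the dimension of the image in $L$ of the automorphism group of $\Xcal_w$. Our first result holds for all $(G,\mu)$ and all $p$.

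\begin{thm1}[Proposition \ref{prop-line}, Corollary \ref{cor-bruhat}, Theorem \ref{thm-defect}] \
\begin{enumerate}
\item[\textup{(1)}] For every $w$, the stack $\Ycal_w$ is a Mori dream space.
\item[\textup{(2)}] Suppose that $\delta(w)=0$, or that $\delta(w)\geq\dim(P/B)-1$, or that $L$ has type $A_2$. Then $\Flag(\Ycal_w)$ is a Mori dream space, and $R(\Ycal_w)$ is finitely generated.
\end{enumerate}
\end{thm1}

For the open stratum, (1) is Koskivirta's theorem and (2) gives his conjecture. In the Siegel case, the closed strata of defect zero are the loci where the $a$-number is at least a given integer. We also obtain a vector-valued statement valid for every $w$, in which $L$ is replaced by the Levi subgroup of the canonical parabolic of $w$ (Corollary \ref{cor-canonical}). The proofs rest on a theorem of Grosshans (\cite{Gro92}) and on Knop's argument for actions of complexity one (\cite{Knop}).

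When $\delta(w)>0$, a unipotent group of positive dimension acts on the fibers of the automorphic bundles, and one meets an instance of Hilbert's fourteenth problem. For example, the stratum of $p$-rank $r-h$ for $\Sp_{2r}$ (with $h\geq1$) has defect $h-1$, while $\dim(P/B)=r(r-1)/2$. For large $r$ and $h\geq2$, it lies outside the range of Theorem 1(2). Our main result covers these strata.

\begin{thm2}[Theorem \ref{thm-main}]
Let $G=\Sp_{2r,\FF_p}$ with the Siegel cocharacter, or $G=\GL_{r+s,\FF_p}$ with a cocharacter of signature $(r,s)$. If $\Xcal_w$ has $a$-number one, then $\Flag(\Ycal_w)$ is a Mori dream space, and $R(\Ycal_w)$ is finitely generated.
\end{thm2}

Together, the two theorems show that $R(\Ycal_w)$ is finitely generated, and hence that its weights span a rational polyhedral cone, in the following cases:
\begin{itemize}
\item all $p$-rank loci and all $a$-number loci in the Siegel case, in any genus;
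\item all strata for $\GL_n$ in signature $(n-1,1)$, for any $n$;
\item all strata in the Siegel case of genus $\leq3$;
\item all strata for any $\FF_p$-form of $\GL_n$ with $n\leq4$, and any $\mu$.
\end{itemize}

To prove Theorem 2, we map the stratum to an orbit of $p$-linear maps by means of the Hasse--Witt matrix. The closure of this orbit has several Frobenius-twisted Springer resolutions. After a purely inseparable extension they become isomorphic in codimension one, and their semiample cones cover the movable cone. Finite generation then follows as in Hu--Keel (\cite{HK}). The idea of changing a resolution by permuting the blocks of a flag is borrowed from the theory of nilpotent orbits (see \cite{Nam}).

Finally, we show that the vector-valued statement is false for the closed strata themselves.

\begin{thm3}[Theorem \ref{thm-counter}]
Let $G=\Sp_{4,\FF_p}$ with the Siegel cocharacter, and let $\overline{\Xcal}_w$ be the locus of $p$-rank zero, with its reduced structure. For every $p$, the ring $R(\overline{\Xcal}_w)$ is not noetherian.
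\end{thm3}

We do not know whether $\Flag(\Ycal_w)$ is a Mori dream space for all $(G,\mu)$ and all $w$. In the Siegel case, the first strata not covered here occur in genus four.

The paper is organized as follows. Section 2 contains the definitions and the invariant theory that we need. Theorem 1 is proved in Section 3. Section 4, which does not involve $G$-zips, treats orbits of $p$-linear maps. We apply it in Section 5 to prove Theorem 2, and we conclude with Theorem 3.

\section{Zip strata and their section rings}

\subsection{Notation}\label{sec-not}

Varieties are irreducible and defined over $k$, and we write $G$ for $G_k$. We use the notation of \cite{Kos24}. Thus $(G,P,Q,L,M)$ is the zip datum of $\mu$ and $\varphi\colon L\to M$ is the Frobenius homomorphism. The Borel pair $(B,T)$ is defined over $\FF_p$, with $B\subset P$ and $T\subset L$, and $I$ is the set of simple roots of $L$. Put
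\[
N=\Ru(P)\times\Ru(Q),\qquad E=N\rtimes L,\qquad E'=N\rtimes(B\cap L),
\]
where $L$ is embedded in $P\times Q$ by $l\mapsto(l,\varphi(l))$. The group $P\times Q$ acts on $G$ by $(x,y)\cdot g=xgy^{-1}$, and $\GZip^\mu=[E\backslash G]$. The $P\times Q$-orbits define the Bruhat strata.

We use the following facts from \cite[Theorems 7.5 and 8.1]{PWZ}. There are finitely many $E$-orbits $G_w$ in $G$, and each of them meets the normalizer of $T$. The reduced stabilizer of a point is an extension of a finite group by a connected unipotent group. In particular, the scheme-theoretic stabilizer has a finite character group, and so $\Pic(G_w)$ is finite.

Let $Y_w$ be the normalization of $\overline{G}_w$. We set
\[
\Xcal_w=[E\backslash G_w],\qquad\Ycal_w=[E\backslash Y_w],\qquad\Flag(\Ycal_w)=[E'\backslash Y_w].
\]
The prime divisors of $Y_w$ not meeting $G_w$ are called \emph{boundary divisors}. If $Y$ is $\overline{G}_w$ or $Y_w$, Frobenius reciprocity gives
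\[
R([E\backslash Y])=k[Y]^{\Ru(E')},
\]
the grading being given by the action of $E'/\Ru(E')=T$.

Let $Z_L$ be the connected center of $L$, and put $\widetilde{E}=E\cdot(Z_L\times1)\subset P\times Q$. This connected group normalizes $E$. It therefore preserves each $G_w$ and acts on $Y_w$.

\subsection{Mori dream spaces}

Let $H$ be a connected linear algebraic group acting on a normal variety $Y$, with smooth locus $Y^{\reg}$.

\begin{definition}\label{def-mds}
The stack $[H\backslash Y]$ is a Mori dream space if, for every finite family $\Mcal_1,\dots,\Mcal_m$ of $H$-linearized line bundles on $Y^{\reg}$, the $k$-algebra
\begin{equation}\label{eq-section}
\bigoplus_{\bn\in\ZZ^m}H^0(Y^{\reg},\Mcal_1^{n_1}\otimes\dots\otimes\Mcal_m^{n_m})^H
\end{equation}
is finitely generated.
\end{definition}

In \cite{Kos24}, only the line bundles attached to characters of $H$ are considered. Our definition allows all Weil divisors on the stack. We will often use the following standard facts.

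\begin{lemma}\label{lem-graded} \
\begin{enumerate}
\item[\textup{(1)}] Let $R$ be a finitely generated $k$-algebra graded by a lattice $\Lambda$. Let $\rho\colon\Lambda'\to\Lambda$ be a map of lattices, and let $\Gamma\subset\Lambda'$ be defined by finitely many non-strict homogeneous rational linear inequalities. Then $\bigoplus_{\gamma\in\Gamma}R_{\rho(\gamma)}$ is finitely generated.
\item[\textup{(2)}] Let $R$ be a $k$-subalgebra of a finitely generated field extension of $k$. If $R$ is integral over a finitely generated subalgebra, then $R$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
The monoid $\Gamma$ is finitely generated by Gordan's lemma, and the ring in (1) is the ring of invariants of a torus in $R\otimes k[\Gamma]$. Assertion (2) follows from the finiteness of integral closure.
\end{proof}

By (2), we may replace the $\Mcal_i$ by positive powers when proving that \eqref{eq-section} is finitely generated.

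\begin{lemma}\label{lem-torsor}
Let $H\supset E'$ be a connected linear algebraic group acting on a normal variety $Y$. Assume that $k[\widehat{Y}]^{\Ru(E')}$ is finitely generated for every $H$-equivariant $\Gm^m$-torsor $\widehat{Y}\to Y^{\reg}$, for all $m$. Then $[E'\backslash Y]$ is a Mori dream space.
\end{lemma}

\begin{proof}
Let $\Mcal_1,\dots,\Mcal_m$ be $E'$-linearized. After passing to powers, they admit $H$-linearizations (\cite{Sum}), and so define a torsor $\widehat{Y}$ as in the statement. Two $E'$-linearizations of a line bundle differ by a character of $E'$. Hence the ring \eqref{eq-section} for $E'$ is the ring of invariants of $k[\widehat{Y}]^{\Ru(E')}$ under a suitable action of $T$.
\end{proof}

For a domain $R$ and valuations $v_1,\dots,v_m$ of its fraction field, we write
\[
\Rees(R;v_1,\dots,v_m)=\bigoplus_{\bn\in\ZZ^m}\{f\in R\mid v_i(f)\geq-n_i\text{ for all }i\}.
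\]

\subsection{Invariants of unipotent groups}

\begin{theorem}[{\cite{Gro92}, \cite[Theorem 16.2]{Gro97}}]\label{thm-gro}
Let a connected reductive group act rationally on a commutative $k$-algebra $R$, and let $U$ be a maximal unipotent subgroup. Then $R$ is finitely generated if and only if $R^U$ is.
\end{theorem}

The next statement is due to Knop (\cite{Knop}) when $H$ is reductive. His method applies in general, and we include the proof.

\begin{proposition}\label{prop-knop}
Let a connected linear algebraic group $H$ act on a normal unirational variety $Y$. If a Borel subgroup of $H$ has an orbit of codimension $\leq1$, then $k[Y]^{\Ru(H)}$ is finitely generated.
\end{proposition}

\begin{proof}
Theorem \ref{thm-gro}, applied to $H/\Ru(H)$, reduces us to the case of a solvable group $H$. The ring is then spanned by the regular $H$-eigenfunctions. The group of nonzero rational eigenfunctions is the product of $(k(Y)^H)^\times$ and a lattice $\Lambda$. In any finitely generated group of rational functions, regularity is expressed by finitely many linear inequalities, so the regular elements form a finitely generated monoid. This settles the case $k(Y)^H=k$.

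Otherwise $k(Y)^H=k(x)$, by L\"uroth's theorem. Choose a finite set $\Sigma\subset k$ such that, for each $a\in k\setminus\Sigma$, the function $x-a$ has a zero, and no prime divisor on which it vanishes occurs in the divisor of an element of $\Lambda$. Let $\Lambda'$ be generated by $\Lambda$ and the $x-a$ for $a\in\Sigma$. We claim that the regular elements of $\Lambda'$, together with their regular multiples by powers of $x$, span the ring. These lie in a finitely generated group, so the claim suffices.

A regular eigenfunction can be written $\psi(x)e$, where $e\in\Lambda'$ and $\psi$ has no zero or pole in $\Sigma$. For $a\notin\Sigma$, the function $e$ has order zero along the zeros of $x-a$. Hence $\psi$ is a polynomial. Let $0\leq i\leq\deg\psi$ and let $D$ be a prime divisor. If $x$ has a pole along $D$, then $\ord_D(x^ie)\geq\ord_D(\psi(x)e)\geq0$. If not, then either $\ord_D\psi(x)=0$, or $D$ is a zero of $x-a$ for some $a\notin\Sigma$. In both cases $\ord_D(e)\geq0$. Thus $x^ie$ is regular, which proves the claim.
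\end{proof}

\section{Strata of an arbitrary zip datum}

\subsection{Line bundles}

\begin{proposition}\label{prop-line}
For every $w$, the stack $\Ycal_w$ is a Mori dream space.
\end{proposition}

\begin{proof}
As in \cite{Kos24}, the point is that the graded pieces have dimension at most one. Let $\Mcal_1,\dots,\Mcal_m$ be $E$-linearized. A nonzero invariant section of $\bigotimes_i\Mcal_i^{n_i}$ over $G_w$ vanishes nowhere and is unique up to a scalar. The $\bn$ for which it exists form a sublattice $\Lambda\subset\ZZ^m$, and we may choose these sections $s_\bn$ multiplicatively. The section $s_\bn$ extends to $Y_w^{\reg}$ if and only if $\ord_D(s_\bn)\geq0$ for all boundary divisors $D$. These are finitely many linear conditions on $\bn\in\Lambda$, and Gordan's lemma applies.
\end{proof}

\subsection{Bruhat strata}

We work in the partial flag spaces of \cite{GK}. For $J\subset I$, let $P_J\supset B$ be the parabolic subgroup of type $J$, with Levi subgroup $L_J\supset T$. Put
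\[
Q_J=\varphi(P_J\cap L)\Ru(Q),\qquad E_J=N\rtimes(P_J\cap L),\qquad N_J=\Ru(P_J)\times\Ru(Q_J).
\]
Then $E'\subset E_J\subset P_J\times Q_J$ and $E_J=\Ru(E_J)\rtimes L_J$. We have $\Ru(E_J)\subset N_J$, with equality when $J=I$.

\begin{lemma}\label{lem-dim}
Every $N_J$-orbit in a double coset $P_JxQ_J$ has codimension $\dim L_J$ in it.
\end{lemma}

\begin{proof}
These orbits all have the same dimension, and we may assume that $x$ normalizes $T$. Write $P_1=P_J$ and $P_2=xQ_Jx^{-1}$, with Levi decompositions $P_i=L_iU_i$ such that $T\subset L_i$. Counting roots gives
\[
\dim L_1=\dim(L_1\cap L_2)+2\dim(L_1\cap U_2),
\]
and symmetrically for $L_2$. Therefore
\begin{align*}
\dim(P_1\cap P_2)-\dim(U_1\cap U_2)&=\dim(L_1\cap L_2)+\dim(L_1\cap U_2)+\dim(U_1\cap L_2)\\
&=\tfrac12(\dim L_1+\dim L_2).
\end{align*}
Since $\dim L_1=\dim L_2=\dim L_J$, we obtain $\dim P_1P_2-\dim U_1U_2=\dim L_J$.
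\end{proof}

\begin{theorem}\label{thm-bruhat}
Let $Y$ be the normalization of the closure of $P_JxQ_J$. If $E_J$ has a dense orbit in $Y$, then $[E'\backslash Y]$ is a Mori dream space.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem-torsor} with $H=P_J\times Q_J$. By the Bruhat decomposition, a Borel subgroup of $H\times\Gm^m$ has a dense orbit in $\widehat{Y}$. Hence $k[\widehat{Y}]^{N_J}$ is finitely generated, by Proposition \ref{prop-knop}.

Let $y$ lie in the dense $E_J$-orbit. Its $\Ru(E_J)$-orbit has codimension at most $\dim L_J$, so it is dense in $N_J\cdot y$ by Lemma \ref{lem-dim}. The stabilizer of $y$ in $N_J$ is unipotent and thus acts trivially on the fiber of $\widehat{Y}$. It follows that $\Ru(E_J)\cdot\hat{y}$ is dense in $N_J\cdot\hat{y}$ for each $\hat{y}$ above $y$. Consequently
\[
k[\widehat{Y}]^{\Ru(E_J)}=k[\widehat{Y}]^{N_J}.
\]
The reductive group $L_J=E_J/\Ru(E_J)$ acts on this finitely generated ring, and the invariants of $\Ru(B\cap L_J)$ form the ring $k[\widehat{Y}]^{\Ru(E')}$. We conclude by Theorem \ref{thm-gro}.
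\end{proof}

Recall that $\delta(w)$ is the codimension of $G_w$ in its $P\times Q$-orbit. Taking $J=I$, we obtain:

\begin{corollary}\label{cor-bruhat}
If $\delta(w)=0$, then $\Flag(\Ycal_w)$ is a Mori dream space.
\end{corollary}

For arbitrary $w$, let $J\subset I$ be the type of its canonical parabolic. By \cite[\S3]{Kos18}, the partial flag space $[E_J\backslash G]$ contains a stratum $\mathcal{F}_w$ that maps isomorphically onto $\Xcal_w$, and whose closure is defined by the closure of a double coset $P_JxQ_J$. This closure is normal, because Schubert varieties are. Write $\Vcal_J(\lambda)$ for the vector bundle on $[E_J\backslash G]$ modeled on $\ind_B^{P_J}(\lambda)$. Theorem \ref{thm-bruhat} yields:

\begin{corollary}\label{cor-canonical}
For every $w$, the ring $\bigoplus_{\lambda\in X^*(T)}H^0(\overline{\mathcal{F}}_w,\Vcal_J(\lambda))$ is finitely generated.
\end{corollary}

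\subsection{Strata of large defect}\label{sec-defect}

Fix $x\in G_w$ normalizing $T$. Let $S\subset L=E/N$ be the identity component of the image of its reduced stabilizer. It is a unipotent group, and $\dim G_w=\dim(N\cdot x)+\dim L-\dim S$. Lemma \ref{lem-dim} gives
\begin{equation}\label{eq-defect}
\dim S=\delta(w).
\end{equation}

\begin{lemma}\label{lem-torus}
If $\delta(w)>0$, the stabilizer of $x$ in $\widetilde{E}$ contains a torus whose first projection is a non-central torus $\Theta\subset L$ normalizing $S$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the identity component of the preimage of $\varphi(Z_L)$ under the isogeny $t\mapsto\varphi(t)^{-1}x^{-1}tx$ of $T$. For $t\in\Theta$, the pair $(t,x^{-1}tx)$ lies in $\widetilde{E}$ and fixes $x$. Since $E$ is normal in $\widetilde{E}$, the torus $\Theta$ normalizes $S$.

Suppose that $\Theta$ is central in $L$. Then $\Theta=Z_L$ for dimension reasons, so $x^{-1}Z_Lx=\varphi(Z_L)$. Taking centralizers gives $x^{-1}Lx=M$. Thus $PxQ=N\cdot(Lx)$, and $L\subset E$ is transitive on $Lx$ by Lang's theorem. This means that $\delta(w)=0$.
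\end{proof}

\begin{theorem}\label{thm-defect}
If $\delta(w)\geq\dim(P/B)-1$, or if $L$ has type $A_2$, then $\Flag(\Ycal_w)$ is a Mori dream space.
\end{theorem}

\begin{proof}
The group $H=E'\cdot(Z_L\times1)$ is connected and solvable, with unipotent radical $\Ru(E')$. By Lemma \ref{lem-torsor} and Proposition \ref{prop-knop}, it suffices to find an $H$-orbit of codimension $\leq1$ in $G_w$. Equivalently, the stabilizer of $x$ in $\widetilde{E}$ must have an orbit of codimension $\leq1$ in $\widetilde{E}/H=P/B$.

Let $B_1$ be a Borel subgroup of $L$ containing $S$. Its open orbit in $P/B$ is isomorphic to $U_1=\Ru(B_1)$, and $S$ acts on it by left translations. So $S$ has an orbit of dimension $\delta(w)$, which proves the first case.

If $L$ has type $A_2$, then $\dim(P/B)=3$. In view of Corollary \ref{cor-bruhat}, only $\delta(w)=1$ remains. Choose $B_1\supset S\Theta$, and identify the open orbit with $U_1$ so that $\Theta$ acts by conjugation. If $S\Theta$ had no orbit of dimension two, $\Theta$ would act trivially on $S\backslash U_1$, and hence on $\mathrm{Lie}(U_1)/\mathrm{Lie}(S)$. Two of the three positive roots would then be trivial on $\Theta$. So $\Theta$ would be central, contrary to Lemma \ref{lem-torus}.
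\end{proof}

\section{Orbits of \texorpdfstring{$p$}{p}-linear maps}\label{sec-plinear}

\subsection{Classification}

Let $V=k^r$. An $r\times r$ matrix $A$ defines a $p$-linear map $\phi_A(v)=Av^{(p)}$, and $\GL_r$ acts on matrices by $l\cdot A=lA(l^{(p)})^{-1}$. There is a unique decomposition $V=V_{\bij}\oplus V_{\nil}$ into stable subspaces on which $\phi_A$ is bijective and nilpotent, respectively. By Lang's theorem, the orbit of $A$ is determined by the Jordan type $\pi$ of $\phi_A$ on $V_{\nil}$. We denote this orbit by $O_\pi$. Here $\pi$ is a partition of size $|\pi|\leq r$, whose number of parts $a$ is the corank of $A$.

An endomorphism of $(V_{\nil},\phi_A)$ may send a generator of the $i$-th block to any element of $\ker\phi_A^{\pi_i}$. The stabilizer of $A$ therefore has dimension $\sum_{i,j}\min(\pi_i,\pi_j)=\sum_i(\pi_i^*)^2$, where $\pi^*$ is the dual partition. Hence the codimension of $O_\pi$ among matrices of corank $a$ is
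\begin{equation}\label{eq-eps}
\varepsilon(\pi)=\sum_{i\geq2}(\pi_i^*)^2\geq|\pi|-a,
\end{equation}
with equality if and only if at most one part of $\pi$ exceeds $1$.

Fix $1\leq h\leq r$. Put $O=O_{(h)}$, let $Z$ be the locus $|\pi|\geq h$, and let $Z^\circ\subset Z$ be the locus $|\pi|=h$. The group $\SL_r$ is transitive on $O$. Indeed, in a Jordan basis of $V_{\nil}$, the stabilizer contains the torus $\diag(t^{p^{h-1}},\dots,t^p,t)$, on which the determinant is nontrivial.

\subsection{Twisted Springer resolutions}

For $0\leq j\leq h$, let $\Fl_j$ be the variety of flags in $V$ whose successive quotients, from the bottom up, are
\[
\Lcal_1,\dots,\Lcal_j,\ \Wcal,\ \Lcal_{j+1},\dots,\Lcal_h,
\]
where the $\Lcal_i$ have rank $1$ and $\Wcal$ has rank $r-h$. Let $X_j$ be the variety of pairs consisting of a matrix $A$ and a $\phi_A$-stable flag in $\Fl_j$, such that $\phi_A$ induces zero on each $\Lcal_i$. It is a vector bundle over $\Fl_j$, and the projection $X_j\to Z$ is projective and surjective. The fiber over $A\in Z^\circ$ is the set of stable complete flags $(V_i)$ of $V_{\nil}$: the corresponding flag of $V$ consists of the $V_i$ for $i\leq j$ and the $V_i\oplus V_{\bij}$ for $i\geq j$. In particular, $X_j\to Z$ is bijective over $O$.

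We define divisors $H_0,\dots,H_{h-1}$ on $X_j$ as the zero loci of the following sections, all induced by $A$:
\begin{itemize}
\item for $H_0$, the determinant of $\Wcal^{(p)}\to\Wcal$;
\item for $H_i$ with $i\neq0,j$, the map $\Lcal_{i+1}^{p}\to\Lcal_i$;
\item for $H_j$ with $0<j<h$, the determinant of the $p$-linear map from the subquotient with pieces $\Wcal,\Lcal_{j+1}$ to the subquotient with pieces $\Lcal_j,\Wcal$.
\end{itemize}
When $h=r$, all the $X_j$ coincide and $H_0$ is empty. We omit $H_0$ in that case.

On a fiber of $X_j\to\Fl_j$, each of these sections is the determinant of a generic square matrix. Thus the $H_i$ are prime divisors. The divisor $H_0$ is the preimage of $Z\setminus Z^\circ$. Over $Z^\circ$, the divisor $H_i$ (for $i\geq1$) is given by $\phi_A(V_{i+1})\subset V_{i-1}$, a condition independent of $j$. The complement of all the $H_i$ is the preimage of $O$.

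Write $\ell_i$ and $\omega$ for the classes of $\Lcal_i$ and $\det\Wcal$ in $\Pic(X_j)=\Pic(\Fl_j)$. They generate this group and satisfy $\omega+\sum_i\ell_i=0$. We have
\begin{equation}\label{eq-classes}
H_0=(1-p)\omega,\qquad H_i\equiv\ell_i-p\ell_{i+1}\pmod{\ZZ\omega}\quad(i\geq1).
\end{equation}
It follows that the $H_i$ span $\Pic(X_j)_\QQ$. Comparing their number with the rank, we see that they form a basis. It also follows that $\Pic(O)$ is a torsion group.

We now compare the different $X_j$. For $1\leq j\leq h$, let $\Fl'_j$ be the flag variety obtained by merging the adjacent quotients $\Lcal_j$ and $\Wcal$. Both $X_{j-1}$ and $X_j$ map to $\Fl'_j$. Let $X$ be the reduced closure of the preimage of $O$ in $X_0\times_Z\dots\times_ZX_h$. The two maps $X\to\Fl'_j$ agree, since they agree over $O$. Over $Z^\circ$, the image in $\Fl'_j$ determines the flag $(V_i)$. Therefore each proper map $X\to X_j$ is bijective over $Z^\circ$, and $k(X)$ is purely inseparable over $k(X_j)$ and over $k(O)$.

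Let $\widetilde{X}_j$ be the normalization of $X_j$ in $k(X)$. The map $\widetilde{X}_j\to X_j$ is a finite homeomorphism. Write $\widetilde{H}_i$ for the prime divisor above $H_i$.

\begin{lemma}\label{lem-small}
The birational maps between the $\widetilde{X}_j$ are isomorphisms in codimension one, and they preserve each $\widetilde{H}_i$.
\end{lemma}

\begin{proof}
Over $Z^\circ$, each $\widetilde{X}_j$ is the normalization of $X$. It remains to consider $\widetilde{H}_0$. Its image $Z\setminus Z^\circ$ contains $O_{(h+1)}$, which has codimension one in $Z$. Let $\widetilde{Z}$ be the normalization of $Z$ in $k(X)$. The proper birational map $\widetilde{X}_j\to\widetilde{Z}$ does not contract $\widetilde{H}_0$. So $\widetilde{H}_0$ corresponds to the unique prime divisor of $\widetilde{Z}$ above $Z\setminus Z^\circ$, which does not depend on $j$.
\end{proof}

\subsection{Finite generation}

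Let $v_i$ be the restriction of $\ord_{\widetilde{H}_i}$ to $k(O)$.

\begin{theorem}\label{thm-springer}
The ring $\Rees(k[O];v_0,\dots,v_{h-1})$ is finitely generated.
\end{theorem}

\begin{proof}
Assume first that $h<r$. By Lemma \ref{lem-small}, the ring
\[
\Ccal=\bigoplus_{\bd\in\ZZ^h}H^0\Bigl(\widetilde{X}_j,\sum_id_i\widetilde{H}_i\Bigr)
\]
does not depend on $j$. The ring in the statement lies between $\Ccal^{p^e}$ and $\Ccal$ for large $e$. By Lemma \ref{lem-graded}(2), it suffices to show that $\Ccal$ is finitely generated.

By \eqref{eq-classes}, we may identify the space $\QQ^h$ of degrees with $\Pic(\Fl_j)_\QQ$, via pullback to $\widetilde{X}_j$. Each of the $h$ proper nonzero members of the flag defines a linear form on this space, namely the degree on a Schubert line along which only that member moves. Let $\Gamma_j\subset\QQ^h$ be the cone on which these $h$ forms are nonnegative. It is spanned by finitely many globally generated line bundles. Since $\widetilde{X}_j$ is projective over the affine variety $Z$, Zariski's lemma (see \cite[Lemma 2.8]{HK}) shows that the sections of their nonnegative tensor products form a finitely generated ring. Hence the part $\Ccal_j$ of $\Ccal$ with degrees in $\Gamma_j$ is finitely generated.

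For $1\leq j\leq h$, let $\eta_j$ be the form attached to the member of $\Fl_j$ just below $\Wcal$, and $\eta'_j$ the form attached to the member of $\Fl_{j-1}$ just above $\Wcal$. The kernel of either form consists of the classes pulled back from $\Fl'_j$. By Lemma \ref{lem-small}, the two kernels are the same subspace of $\QQ^h$. By \eqref{eq-classes}, $\eta_j$ is negative on $\widetilde{H}_0$ and $\eta'_j$ is positive on it. Thus
\begin{equation}\label{eq-wall}
\eta'_j\in\QQ_{<0}\cdot\eta_j.
\end{equation}

Now let $f\in\Ccal$ be nonzero and homogeneous. Dividing by the canonical sections of the $\widetilde{H}_i$, we reduce to the case where the effective divisor defined by $f$ contains no $\widetilde{H}_i$. Let $\bd$ be the degree of $f$. Let $j$ be the largest index with $\eta_j(\bd)\geq0$, or $j=0$ if there is none. We claim that $\bd\in\Gamma_j$.

The forms attached to the members adjacent to $\Wcal$ are $\eta_j$ (if $j>0$) and $\eta'_{j+1}$ (if $j<h$). They are nonnegative at $\bd$, by the choice of $j$ and \eqref{eq-wall}. Any other member separates $\Lcal_i$ from $\Lcal_{i+1}$ for some $i\neq j$. At a point of $H_i$, the map $\phi_A$ vanishes on the subquotient with pieces $\Lcal_i,\Lcal_{i+1}$. We can therefore move this member while keeping $A$ fixed. This covers $H_i\subset X_j$ by complete curves mapping isomorphically onto Schubert lines. The image in $X_j$ of the divisor of $f$ does not contain a general such curve, so it has nonnegative degree on it. This proves the claim.

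Thus $\Ccal$ is generated by $\Ccal_0,\dots,\Ccal_h$ and the canonical sections. When $h=r$, the same argument applies with a single cone, since every member separates two lines.
\end{proof}

\subsection{The subregular orbit}

A point of $X$ defines a line $\ell\subset\ker\phi_A$, taken from its flag in $\Fl_h$, and a hyperplane $m\supset\im\phi_A$, taken from its flag in $\Fl_0$. In this subsection we assume $h\geq2$, so that $\ell\subset m$. For $h\geq3$ and $A\in O_{(h-1,1)}$, we define a line and a hyperplane by
\[
\ell_A=\ker\phi_A\cap\im\phi_A,\qquad m_A=\ker\phi_A+\im\phi_A.
\]
Let $H_i^\circ\subset X_0$ be the complement in $H_i$ of the other divisors $H_{i'}$.

\begin{lemma}\label{lem-subreg} \
\begin{enumerate}
\item[\textup{(1)}] Consider a point of $X$ above $A\in O_{(h-1,1)}$. If $h=2$, or if $(\ell,m)\neq(\ell_A,m_A)$, its image in $X_0$ lies in $H_1^\circ\cup H_{h-1}^\circ$.
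\item[\textup{(2)}] For $i\in\{1,h-1\}$, the group $\SL_r$ is transitive on the nonzero normal vectors of $H_i^\circ$ in $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h=2$, then $\phi_A$ vanishes on $V_{\nil}$. The preimage of $O_{(1,1)}$ is $H_1^\circ$, and it is a single $\GL_r$-orbit.

Let $h\geq3$. Choose a basis $x_1,\dots,x_{h-1},y$ of $V_{\nil}$ with $\phi_A(x_{i+1})=x_i$ and $\phi_A(x_1)=\phi_A(y)=0$. We have $\ell\neq\ell_A$ exactly when $\ell$ is spanned by some $y+tx_1$. Equivalently, $V_{\nil}/\ell$ is a single Jordan block. In this case $\ell$ determines the flag, and all choices of $t$ are conjugate under the stabilizer of $A$. These are precisely the points of $H_1^\circ$. Similarly, $m\neq m_A$ exactly when $m\cap V_{\nil}$ is a single Jordan block, generated by some $x_{h-1}+ty$. These are precisely the points of $H_{h-1}^\circ$, and they also form one $\GL_r$-orbit. This proves (1).

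For (2), take the standard flag, and the matrix which is the identity on $\Wcal$ and has Jordan blocks of sizes $i$ and $h-i$ on the remaining coordinates. This point of $H_i^\circ$ is fixed by the two-dimensional torus of matrices $\diag(1_{r-h},t_1,\dots,t_h)$ with $t_{i'}=t_{i'+1}^p$ for $i'\neq i$. The torus acts on the normal line by $t_it_{i+1}^{-p}$. This character and the determinant are linearly independent, so together they map the torus onto $\Gm^2$. As $\GL_r$ is transitive on $H_i^\circ$, assertion (2) follows.
\end{proof}

\section{Strata of \texorpdfstring{$a$}{a}-number one}

\subsection{Hasse--Witt matrices}

We treat two cases together. In the \emph{linear case}, $G=\GL_{r+s}$ and $\mu(t)=\diag(t1_r,1_s)$. In the \emph{symplectic case}, $G=\Sp_{2r}$ is the group of the form $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\mu(t)=\diag(t1_r,t^{-1}1_r)$. The groups $P$ and $Q$ are lower and upper block triangular, respectively. Write
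\[
g=\begin{pmatrix}A&b\\c&d\end{pmatrix},\qquad g^{-1}=\begin{pmatrix}*&*\\ *&\tr A'\end{pmatrix}.
\]
The Hasse--Witt matrices $A$ and $A'$ are $N$-invariant. The group $L\subset E$ acts on them as in Section \ref{sec-plinear}, through its first block and the transpose inverse of its second block. In the symplectic case $A'=A$, and the $p$-rank is $\dim V_{\bij}$.

The identities $g^{-1}g=gg^{-1}=1$ give isomorphisms
\begin{equation}\label{eq-isos}
c\colon\ker A\longrightarrow\ker\tr A',\qquad\tr b\colon\ker\tr A\longrightarrow\ker A',
\end{equation}
which are also $N$-invariant. The common corank $a$ of $A$ and $A'$ is the \emph{$a$-number} of $g$. The elements of given $a$-number form one $P\times Q$-orbit, of codimension $a^2$ in the linear case and $a(a+1)/2$ in the symplectic case.

\begin{lemma}\label{lem-fiber}
In the linear case, fix $A$ and $A'$ of the same corank. Then \eqref{eq-isos} identifies the $N$-orbits of elements with these Hasse--Witt matrices with the set of all pairs of isomorphisms. In the symplectic case, the $N$-orbits with given $A$ correspond in the same way to all isomorphisms $\ker A\to\ker\tr A$.
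\end{lemma}

\begin{proof}
Using $L\times M$, we may assume that $A=\diag(1_{r-a},0)$, and in the linear case that $A'=\diag(0,1_{s-a})$. The group $N$ adds combinations of the first $r$ rows to the last rows, and likewise for columns. In the linear case, these operations clear the first $r-a$ columns of $c$ and the first $r-a$ rows of $b$. By \eqref{eq-isos}, what remains of $b$ and $c$ is a pair of invertible $a\times a$ blocks $\beta,\gamma$. They can be used to clear the first $a$ rows and columns of $d$. We arrive at
\[
\diag\left(1_{r-a},\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix},1_{s-a}\right),
\]
where the last block is determined by $A'$. All pairs $(\beta,\gamma)$ occur.

In the symplectic case, the operations must be given by symmetric matrices. Since $\tr Ac$ and $A\,\tr b$ are symmetric, we can still reach $b=\diag(0,\beta)$ and $c=\diag(0,\gamma)$. The symplectic relations then give $\beta=-\tr\gamma^{-1}$ and $d=\diag(1,d_0)$, with $d_0\beta^{-1}$ symmetric. One more operation clears $d_0$. All $\gamma\in\GL_a$ occur.
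\end{proof}

Let $G(\pi)$ be the locus $A\in O_\pi$ in the symplectic case. Let $G(\pi,\pi')$ be the locus $(A,A')\in O_\pi\times O_{\pi'}$ in the linear case. Here $\pi$ and $\pi'$ have $a$ parts. By Lemma \ref{lem-fiber} and \eqref{eq-eps}, these loci are irreducible, and their codimensions in $G$ are
\begin{equation}\label{eq-codim}
\begin{aligned}
\tfrac12a(a+1)+\varepsilon(\pi)&\geq|\pi|+\tfrac12a(a-1),\\
a^2+\varepsilon(\pi)+\varepsilon(\pi')&\geq|\pi|+|\pi'|+a(a-2),
\end{aligned}
\end{equation}
respectively.

Take now $\pi=(h)$ and $\pi'=(h')$. We use primes for the objects of Section \ref{sec-plinear} attached to $(s,h')$. Consider the map $q$ given by
\[
A\colon G((h))\to\Omega=O,\qquad\text{resp.}\qquad(A,A',\det)\colon G((h),(h'))\to\Omega=O\times O'\times\Gm.
\]
The group $L$ is transitive on $\Omega$, because $\SL_r$ and $\SL_s$ are transitive on $O$ and $O'$. Let $T_\mu\subset\widetilde{E}$ be the torus of pairs $(\mu(t),\mu(t))$. It fixes $q$ and scales $b$ and $c$ by nontrivial, mutually inverse characters. By Lemma \ref{lem-fiber}, the fibers of $q$ are the orbits of $NT_\mu$. Hence $\widetilde{E}$ is transitive on the source of $q$, which is therefore a single zip stratum $G_w$. Every stratum of $a$-number one arises in this way.

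In the symplectic case $\delta(w)=h-1$, and $\overline{G}_w$ is the locus of $p$-rank at most $r-h$ (see \cite{EvdG}).

\subsection{Boundary divisors}

We fix such a stratum $G_w$ and view $k(\Omega)$ as a subfield of $k(Y_w)$.

\begin{proposition}\label{prop-boundary}
Let $D$ be a boundary divisor of $Y_w$. In the symplectic case, $\ord_D$ restricts on $k(O)$ to a positive multiple of $v_0$, $v_1$ or $v_{h-1}$. In the linear case, one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] On $k(\Omega)$, the valuation $\ord_D$ is a positive multiple of the order along $H_0\times X'_0\times\Gm$ or along $X_0\times H'_0\times\Gm$.
\item[\textup{(b)}] We have $h,h'\geq2$. On $k(O)$, the valuation $\ord_D$ is a positive multiple of $v_1$ or $v_{h-1}$, and on $k(O')$ it is a positive multiple of $v'_1$ or $v'_{h'-1}$. Moreover, the map of associated graded rings
\begin{equation}\label{eq-gr}
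\gr_Dk[O]\otimes\gr_Dk[O']\otimes k[{\det}^{\pm1}]\longrightarrow\gr_Dk(Y_w)
\end{equation}
is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
The image of $D$ in $G$ has codimension $h+1$ in the symplectic case and $h+h'$ in the linear case. Its generic point lies in a locus $G(\pi)$ or $G(\pi,\pi')$ other than $G_w$, with $|\pi|\geq h$ and $|\pi'|\geq h'$. By \eqref{eq-codim}, there are only two possibilities.
\begin{itemize}
\item We have $a=1$, and one of the partitions has gained one box.
\item We have $a=2$, $\pi=(h-1,1)$ and, in the linear case, $\pi'=(h'-1,1)$.
\end{itemize}
In both cases this locus has the same dimension as $D$, so $D$ dominates it.

The valuation $\ord_D$ extends uniquely to the perfect closure of $k(Y_w)$, which contains $k(X)$ and $k(X')$. By properness, it has centers on $X$ and $X'$, and on their products with $\overline{G}_w$. All these centers are $L$-stable.

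Suppose that $a=1$, say $\pi=(h+1)$. Then $D$ dominates the orbit $O_{(h+1)}$, resp.\ $O_{(h+1)}\times O'\times\Gm$. For dimension reasons, the center on $X_0$, resp.\ $X_0\times X'_0\times\Gm$, is the divisor defined by $H_0$. This gives $v_0$ in the symplectic case and (a) in the linear case.

Suppose that $a=2$. On $G_w$, the isomorphisms \eqref{eq-isos} give
\begin{equation}\label{eq-limit}
c\,\ell^{(p)}=m'^{\perp},\qquad\tr b\,m^\perp=\ell'^{(p)},
\end{equation}
where $\perp$ refers to the standard bilinear form, and $(\ell',m')=(\ell,m)$ in the symplectic case. These relations persist at the center of $\ord_D$. Assume that $h\geq3$ and that $(\ell,m)=(\ell_A,m_A)$ there. In the symplectic case we obtain $c\,\ell_A^{(p)}=m_A^\perp$. By Lemma \ref{lem-fiber}, this fails at a general point of $G(\pi)$. In the linear case, Lemma \ref{lem-fiber} and \eqref{eq-limit} show that $(\ell',m')$ is a general pair consisting of a line in $\ker\phi_{A'}$ and a hyperplane containing $\im\phi_{A'}$. Since $\pi'$ has a part equal to $1$, we have $\ker\phi_{A'}\not\subset\im\phi_{A'}$. Thus $\ell'\not\subset m'$, which is again a contradiction.

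By Lemma \ref{lem-subreg}(1), the generic point of the center on $X_0$ lies in $H_i^\circ$ for some $i\in\{1,h-1\}$. As the center is $L$-stable and $H_i^\circ$ is an orbit, the center is $H_i$. So $\ord_D$ is a positive multiple of $v_i$ on $k(O)$. The same argument applies to $O'$.

It remains to prove that \eqref{eq-gr} is injective. Let $K$ be the fraction field of $\gr_Dk(Y_w)$, and let $F,F'\subset K$ be those of $\gr_Dk[O]$ and $\gr_Dk[O']$. The field $F$ embeds equivariantly in the function field of the normal bundle of $H_i$. Hence $F^{\SL_r}=k$, by Lemma \ref{lem-subreg}(2). It follows that $F$ and $K^{\SL_r}$ are linearly disjoint over $k$. Indeed, a shortest $F$-linear relation between invariants, normalized so that one coefficient is $1$, has invariant coefficients. Now $\SL_r$ fixes $F'$ and $\det$, so $F$ is linearly disjoint from $F'(\det)$. In the same way, $F'$ is linearly disjoint from $k(\det)$. Finally, $\det$ is a unit which is not constant on $D$, because it transforms under $L$ by a nontrivial character. So its image in $K$ is transcendental over $k$.
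\end{proof}

\begin{corollary}\label{cor-rees}
The ring $\Rees(k[\Omega];(\ord_D)_D)$, where $D$ runs through the boundary divisors of $Y_w$, is finitely generated.
\end{corollary}

\begin{proof}
We first show that, in the linear case, each graded piece is spanned by products $f\otimes f'\otimes\det^n$. Let $\psi\in k[\Omega]$ be nonzero. Let $W\subset k[O]$ and $W'\subset k[O']$ be the smallest subspaces such that $\psi\in W\otimes W'\otimes k[\det^{\pm1}]$. Two filtrations of a finite-dimensional space admit a common adapted basis. If divisors of type (b) occur, choose a basis of $W$ adapted to $v_1$ and $v_{h-1}$, and a basis of $W'$ adapted to $v'_1$ and $v'_{h'-1}$. Otherwise choose any bases. Expand $\psi$ in these bases and the powers of $\det$.

Each term has order at least $\ord_D(\psi)$ along each $D$. For $D$ of type (b), this follows from the injectivity of \eqref{eq-gr}. For $D$ of type (a), it holds because $\ord_D(\psi)$ is the minimum of $\ord_D$ on $W$, or on $W'$. This proves the assertion.

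By Proposition \ref{prop-boundary}, there are rational numbers $\alpha_D,\alpha'_D\geq0$ and indices $i(D),i'(D)$ such that
\[
\ord_D(f\otimes f'\otimes{\det}^n)=\alpha_Dv_{i(D)}(f)+\alpha'_Dv'_{i'(D)}(f'),
\]
where terms with coefficient zero are omitted. Let $\Rcal$ and $\Rcal'$ be the rings of Theorem \ref{thm-springer} for $O$ and $O'$. Our ring is then a quotient of
\[
\bigoplus_{(\bd,\bd',\bn)}\Rcal_{\bd}\otimes\Rcal'_{\bd'}\otimes k[{\det}^{\pm1}],
\]
the sum being over the triples such that $\alpha_Dd_{i(D)}+\alpha'_Dd'_{i'(D)}\leq n_D$ for all $D$. This ring is finitely generated, by Theorem \ref{thm-springer} and Lemma \ref{lem-graded}(1). In the symplectic case, the last step applies directly, with the single factor $\Rcal$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm-main}
In the linear and symplectic cases, $\Flag(\Ycal_w)$ is a Mori dream space for every stratum of $a$-number one.
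\end{theorem}

\begin{proof}
We first show that the ring
\[
\Ccal_w=\Rees\bigl(k[G_w]^N;(\ord_D)_D\bigr)=\bigoplus_{\bn}H^0\Bigl(Y_w,\sum_Dn_DD\Bigr)^N
\]
is finitely generated. It contains the ring $\Ccal_\Omega$ of Corollary \ref{cor-rees}.

The groups $\Pic(O)$ and $\Pic(O')$ are torsion, so a positive power of the line bundle $\mathcal{H}om(\ker A,\ker\tr A')$ on $\Omega$ is trivial. The corresponding power of the isomorphism $c$ of \eqref{eq-isos} is an $N$-invariant unit $u$ on $G_w$, on which $T_\mu$ acts by a nontrivial character. Placed in degree $(-\ord_Du)_D$, it is a unit of $\Ccal_w$.

The ring $\Ccal_w$ is spanned by homogeneous $T_\mu$-eigenvectors $f$. For such an $f$, there are $n\geq1$ and $n'\in\ZZ$ such that $f^nu^{n'}$ is $T_\mu$-invariant. This function is constant on the fibers of $q\colon G_w\to\Omega$. Hence one of its $p$-power powers lies in $k(\Omega)$. That power is regular on $\Omega$, since $q$ is surjective and $\Omega$ is smooth. Thus $\Ccal_w$ is integral over $\Ccal_\Omega[u^{\pm1}]$, and it is finitely generated by Lemma \ref{lem-graded}(2).

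The group $L=E/N$ acts rationally on $\Ccal_w$. By Theorem \ref{thm-gro}, the ring
\[
\Ccal_w^{\Ru(B\cap L)}=\bigoplus_{\bn}H^0\Bigl(Y_w,\sum_Dn_DD\Bigr)^{\Ru(E')}
\]
is finitely generated. It is graded by $\bn$ and by $X^*(T)$. Since $\Pic(G_w)$ is finite, every $E'$-linearized line bundle on $Y_w^{\reg}$ has a positive power of the form $\Ocal(\sum_Dn_DD)$, with its natural linearization twisted by a character of $T$. Lemma \ref{lem-graded} now shows that all the rings \eqref{eq-section} are finitely generated.
\end{proof}

In signature $(n-1,1)$, every stratum other than the open one has $a$-number one. Hence Theorem \ref{thm-main} and Corollary \ref{cor-bruhat} cover all strata in that case.

\subsection{A non-noetherian ring of automorphic forms}

Let $G=\Sp_4$ and $G_w=G((2))$. This is the locus where $\phi_A$ is nilpotent and nonzero.

\begin{theorem}\label{thm-counter}
The ring $R(\overline{\Xcal}_w)=k[\overline{G}_w]^{\Ru(E')}$ is not noetherian.
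\end{theorem}

\begin{proof}
We construct a homogeneous element of $R(\Ycal_w)$, no power of which descends to $\overline{G}_w$. For $g\in G_w$, let $v=(v_1,v_2)$ be a column vector spanning the image of $A$, and put $v^\perp=(-v_2,v_1)$. Then $v^{(p)}$ spans $\ker A$ and $v^\perp$ spans $\ker\tr A$. So $cv^{(p)}=\gamma v^\perp$ for some $\gamma\neq0$. The function
\[
f(g)=v_1^{p^2-1}\gamma^{-(p+1)}
\]
is independent of the choice of $v$ and is $N$-invariant. For $l\in L=\GL_2$, we have
\begin{equation}\label{eq-f}
f(l\cdot g)=\det(l)^{p+1}(l_{11}v_1+l_{12}v_2)^{p^2-1}\gamma^{-(p+1)}.
\end{equation}
Taking $B\cap L$ lower triangular, we see that $f$ is an $E'$-eigenfunction.

On the closure of the graph of $g\mapsto[v]$ in $\overline{G}_w\times\mathbb{P}^1$, the relations $Av^{(p)}=0$ and $cv^{(p)}\in kv^\perp$ still hold. Moreover $\gamma\neq0$ there, because $g$ is invertible. So $f$ is regular on this closure, which is proper and birational over $\overline{G}_w$. Therefore $f\in R(\Ycal_w)$.

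For each of the $p+1$ roots $\zeta$ of $\zeta^{p+1}=-1$, put $v_\zeta=(1,\zeta)$ and
\[
g_\zeta(t)=\begin{pmatrix}t\,v_\zeta\,\tr v_\zeta&-1_2\\1_2&0\end{pmatrix}.
\]
This element lies in $G_w$ for $t\neq0$, and $g_\zeta(0)$ does not depend on $\zeta$. Fix one root $\zeta_0$, and choose $l$ with first row $(\zeta_0,-1)$. By \eqref{eq-f}, the function $t\mapsto f(l\cdot g_\zeta(t))$ is zero for $\zeta=\zeta_0$ and is a nonzero constant for $\zeta\neq\zeta_0$. These curves meet at $t=0$, so no positive power of $f$ lies in $k[\overline{G}_w]$.

Suppose that $R(\overline{\Xcal}_w)$ is noetherian. The conductor of $k[Y_w]$ in $k[\overline{G}_w]$ is a nonzero $E$-stable ideal, so it contains a nonzero $\Ru(E')$-invariant element. Multiplication by this element embeds $R(\Ycal_w)$ as an ideal of $R(\overline{\Xcal}_w)$. Hence $R(\Ycal_w)$ is a finite module, and $f$ satisfies an equation
\[
f^n+a_1f^{n-1}+\dots+a_n=0,\qquad a_i\in R(\overline{\Xcal}_w).
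\]
We may take $a_i$ homogeneous of the same weight as $f^i$, and some $a_i$ is nonzero. Since $\delta(w)=1=\dim(P/B)$, equation \eqref{eq-defect} shows that $S$ has a dense orbit in $P/B$. Thus $E'$ has a dense orbit in $G_w$, and two eigenfunctions of the same weight are proportional. So $f^i$ is a scalar multiple of $a_i$ and lies in $k[\overline{G}_w]$, a contradiction.
\end{proof}

\end{document}
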